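\documentclass[12pt,a4paper]{amsproc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\To}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bA}{\mathbb A}
\newcommand{\pe}{\mathfrak p}
\newcommand{\con}{\mathfrak c}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CH}{{\normalfont[\textsf{CH}]}}
\newcommand{\MA}{{\normalfont[\textsf{MA} + $\aleph_1<\mathfrak c$]}}
\def\Ext{\operatorname{Ext}}
\def\supp{\operatorname{supp}}

\title[Twisted sums and Banach lattices]{Twisted sums of $c_0$ and $C(K)$ that are complemented in no Banach lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} The paper studies the compacta $K$ for which some twisted sum of $c_0$ and $C(K)$ is not isomorphic to a complemented subspace of a Banach lattice. We obtain an obstruction to such complementation and deduce the following: (a) under the continuum hypothesis, such a twisted sum exists if and only if $K$ is not metrizable; (b) with no additional axioms, it exists for all nonmetrizable Corson compacta with property (M), all nonmetrizable separable Rosenthal compacta, and all compacta of weight at least $\con$ that are Valdivia or scattered of finite height; (c) again with no additional axioms, it exists when $C(K)$ is $c_0(\aleph_1)$ or $\ell_\infty$. Part (b) removes the hypothesis $[\pe=\con]$ from a theorem of Castillo and Salguero-Alarc\'on and strengthens its conclusion, and (c) answers a question of theirs.
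\end{abstract}

\maketitle

\section{Introduction}
Notation and the classical results we use are gathered in Section \ref{sec:prel}. Our subject is how far the middle space of an exact sequence $0\To c_0\To Z\To C(K)\To 0$ can be from a $\cC$-space, that is, from a space isomorphic to some $C(L)$. The closest earlier examples are these:
\begin{itemize}
\item Under $[\pe=\con]$, Plebanek and Salguero-Alarc\'on \cite{ps} found a $Z$ that is not a $\cC$-space for each Eberlein compactum of weight $\con$. Under the same axiom, Castillo and Salguero-Alarc\'on \cite[Theorem 3.4]{cs} did so for the compacta of weight $\con$ that are Corson with property (M), separable Rosenthal, or scattered of finite height. They left open the case $K=\beta\N$.
\item The space $\mathsf{PS}_2$ of \cite{ps2} is a twisted sum of $c_0$ and $c_0(\con)$, built in {\sf ZFC}, which is not a $\cC$-space. By \cite{hmst} it is not even isomorphic to a Banach lattice. It is, however, complemented in a $\cC$-space.
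\item Benyamini \cite{beny} constructed an $M$-space that is complemented in no $\cC$-space. This one is a Banach lattice.
\end{itemize}

We ask for more than in any of those examples. Call a compactum $K$ \emph{wild} if some twisted sum of $c_0$ and $C(K)$ is not isomorphic to a complemented subspace of any Banach lattice.

\begin{thm}\label{A} \CH\ A compactum is wild if and only if it is not metrizable.
\end{thm}

\begin{thm}\label{B} In {\sf ZFC}, a compactum $K$ is wild in each of the following cases:
\begin{enumerate}
\item $|M(K)|=\con$ and $M_1(K)$ contains a copy of $\bA(\con)$. This includes all nonmetrizable separable Rosenthal compacta.
\item $K$ is scattered, of finite height and of weight at least $\con$.
\item $K$ carries a positive measure $m$ for which $L_2(m)$ has density at least $\con$. This includes $\beta\N$ and $\beta\N\setminus\N$.
\item $K$ is a nonmetrizable Corson compactum with property (M).
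\item $K$ is a Valdivia compactum that either has weight at least $\con$ or is not ccc.
\end{enumerate}
\end{thm}

Theorem \ref{A} contains the theorem of Avil\'es, Marciszewski and Plebanek \cite{amp} that, under \CH, $\Ext(C(K),c_0)\neq0$ for all nonmetrizable $K$. Some axiom is needed: Marciszewski and Plebanek \cite{maple} proved that, under \MA, $\Ext(C(K),c_0)=0$ for $K=2^{\aleph_1}$ and for separable scattered $K$ of height $3$ and weight $\aleph_1$. Hence the equivalence in Theorem \ref{A} is independent of {\sf ZFC}. The same examples show that in Theorem \ref{B} one cannot replace $\bA(\con)$ by $\bA(\aleph_1)$ in (1), nor $\con$ by $\aleph_1$ in (2), (3) or (5).

Several ingredients have a history. Diagonalizing against $\con$ many sequences of measures with the help of Rosenthal's lemma is the method of \cite{ps,ps2}, and \cite{hmst} uses it to exclude a lattice operation. Playing a bounded sequence of measures against many disjoint open sets, and passing under \CH\ to closed subsets of weight $\aleph_1$, are ideas from the work on $\Ext(C(K),c_0)$ in \cite{ct,amp}. The main new ingredient is Proposition \ref{obstruction}. It replaces an unknown lattice and an unknown projection by a sequence of positive measures on $K\cup\N$, an object that can be listed before the twisted sum is built.

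\section{Preliminaries}\label{sec:prel}
\subsection{Compacta and measures}
Scalars are real and compacta are Hausdorff. We write $M(K)=C(K)^*$ for the Radon measures on $K$, $M^+(K)$ for the positive ones, $M_1(K)$ for the unit ball with the weak* topology, and $\nu(x)=\int x\,d\nu$. If $F\subset K$ is closed we regard $M(F)$ as a subspace of $M(K)$. A family $(\nu_\gamma)_{\gamma\in\Gamma}$ in $M(K)$ is \emph{null} if it is bounded and $(\nu_\gamma(x))_\gamma\in c_0(\Gamma)$ for every $x\in C(K)$. For a bounded family it suffices to check this on a linearly dense set. We shall often use that $\con$ has uncountable cofinality.

$\bA(\kappa)$ is the one-point compactification of a discrete set of size $\kappa$. A compactum is \emph{Valdivia} if it embeds in some $\R^\Gamma$ so that its countably supported points are dense in it, and \emph{Corson} if it embeds so that all its points are countably supported. It has \emph{property (M)} if all its measures have separable support.

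\subsection{The spaces $Z_T$}
A \emph{twisted sum} of $c_0$ and $X$ is the middle space of an exact sequence $0\To c_0\To Z\To X\To 0$, and $\Ext(X,c_0)=0$ means that all such sequences split. Let $[f]$ be the class of $f\in\ell_\infty$ in $\ell_\infty/c_0=C(\N^*)$, where $\N^*=\beta\N\setminus\N$. Each operator $T:X\to\ell_\infty/c_0$ yields, by pullback, the twisted sum
\[ Z_T=\{(f,x)\in\ell_\infty\oplus_\infty X:\ [f]=Tx\}. \]
We put $e_n=(1_{\{n\}},0)\in Z_T$ and $\delta_n(f,x)=f(n)$. For $a\in\ell_1$ and $f\in\ell_\infty$ we write $a(f)=\sum_k a(k)f(k)$.

Given $z^*\in Z_T^*$, the sequence $\xi=(z^*(e_k))_k$ is summable, and $z^*(f,x)-\xi(f)$ depends only on $x$. Therefore
\begin{equation}\label{eq:dual}
z^*(f,x)=\xi(f)+x^*(x),\qquad \|\xi\|_1\le\|z^*\|,\quad \|x^*\|\le 2(1+\|T\|)\|z^*\|,
\end{equation}
where $\xi\in \ell_1$ and $x^*\in X^*$ depend linearly on $z^*$.

We say that $T$ \emph{vanishes on} an infinite set $A\subset\N$ if $\lim_{n\in A}f(n)=0$ for all $(f,x)\in Z_T$. If $(A_\gamma)_{\gamma\in \Gamma}$ is an almost disjoint family of infinite subsets of $\N$, the classes $[1_{A_\gamma}]$ are isometrically equivalent to the basis of $c_0(\Gamma)$.

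\subsection{Four classical results}
\begin{itemize}
\item \emph{Grothendieck's theorem} (see \cite{pisier}). If $B$ is a bounded bilinear form on $C(\Omega)\times C(L)$, there is a probability $\lambda$ on $L$ with $|B(\psi,g)|\le K_G\|B\|\|\psi\|\lambda(g^2)^{1/2}$. If $u$ is an operator from $C(L)$ into a Hilbert space, there is $m\in M^+(L)$ with $\|ug\|^2\le m(g^2)$.
\item \emph{Rosenthal's lemma} \cite[p.~18]{du}. If $(a_n)$ is a bounded sequence in $\ell_1^+$, $R\subset\N$ is infinite and $\eta>0$, there is an infinite $R'\subset R$ with $a_n(1_{R'\setminus\{n\}})<\eta$ for all $n\in R'$.
\item \emph{Juh\'asz's theorem} \cite{juhasz}. Under \CH, every nonmetrizable compactum has a closed subset of weight $\aleph_1$.
\item \emph{The Gordon--Lewis theorem} \cite{gl} (see also \cite[Chapter 17]{djt}). For every $k$ there is a finite-dimensional space $H_k$ such that $\|u\|\|v\|\ge k$ whenever the identity of $H_k$ factors as $vu$ through a Banach lattice. As every finite-dimensional space $2$-embeds in some $\ell_\infty^d$, we may take $H_k\subset\ell_\infty^{d_k}$.
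\end{itemize}

\section{Stuck in the middle with you}
In this section $T:C(K)\to\ell_\infty/c_0$ is an arbitrary operator.

\begin{lem}\label{domination} Let $J$ be an operator from $Z_T$ into a Banach lattice $E$. There is $C>0$ such that for every $\mu\in E^*$ there are $m\in M^+(K)$ and $a\in\ell_1^+$ with $\|m\|+\|a\|\le C\|\mu\|^2$ and
\[ |\mu|\big(|J(f,x)|\big)\le \big(m(x^2)+a(f^2)\big)^{1/2}\qquad\text{for all }(f,x)\in Z_T. \]
\end{lem}
\begin{proof} By Kakutani's theorem, the ideal of $E^*$ generated by $|\mu|$, normed so that its unit ball is $\{\psi:|\psi|\le|\mu|\}$, is a space $C(\Omega)$. Its inclusion in $E^*$ has norm at most $\|\mu\|$. For $\psi$ in this ideal, let $\xi_\psi\in\ell_1$ and $\nu_\psi\in M(K)$ be the components of $J^*\psi$ given by \eqref{eq:dual}. Let $L$ be the disjoint union of $\N\cup\{\infty\}$ and $K$, so that $C(L)=c\oplus_\infty C(K)$. The bilinear form
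\[ B(\psi,(g,x))=\xi_\psi(g)+\nu_\psi(x) \]
on $C(\Omega)\times C(L)$ has norm at most $(3+2\|T\|)\|J\|\|\mu\|$. Let $\lambda$ be given by Grothendieck's theorem, and let $m$ and $a$ be the restrictions of $K_G^2\|B\|^2\lambda$ to $K$ and to $\N$. Taking $g=f1_{\{1,\dots,r\}}$ and letting $r\to\infty$, we get
\[ |\psi(J(f,x))|=|\xi_\psi(f)+\nu_\psi(x)|\le \big(m(x^2)+a(f^2)\big)^{1/2} \]
whenever $|\psi|\le|\mu|$. Finally, $|\mu|(|e|)=\sup\{|\psi(e)|:|\psi|\le|\mu|\}$ for every $e\in E$.
\end{proof}

A \emph{control} is a bounded sequence $(m_n,a_n)_{n\in\N}$ in $M^+(K)\times\ell_1^+$ such that $a_n(n)=0$ for all $n$. A \emph{triangle} $\Delta$ consists of three pairwise disjoint infinite sets $A^0,A^1,A^2\subset\N$ and three measures on $K$ satisfying $\nu^0=\nu^1+\nu^2$. We write $A=A^0\cup A^1\cup A^2$, and we also denote by $\Delta$ the operator
\[ \Delta x=\sum_{j=0}^2\nu^j(x)[1_{A^j}]. \]

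\begin{defin} $T$ \emph{escapes} the control $(m_n,a_n)$ if there are a triangle $\Delta$ and elements $(f_1,x_1),(f_2,x_2)\in Z_T$ such that $T-\Delta$ vanishes on $A$, $\nu^j(x_i)=\delta_{ij}$ for $i,j\in\{1,2\}$, and
\[ m_n(x_1^2+x_2^2)+a_n(f_1^2+f_2^2)\le 1/16\qquad\text{for all }n\in A. \]
\end{defin}

\begin{prop}\label{obstruction} If $T$ escapes every control, then $Z_T$ is not isomorphic to a complemented subspace of a Banach lattice.
\end{prop}
\begin{proof} Suppose that $E$ is a Banach lattice and that $J:Z_T\to E$ and $P:E\to Z_T$ satisfy $PJ=\mathrm{id}$. Put $\mu_n=P^*\delta_n$, so that $\mu_n(Je_n)=1$. Apply Lemma \ref{domination} to each $\mu_n$, double the resulting pair, and replace the $n$-th coordinate of its $\ell_1$ part by $0$. This gives a control $(m_n,a_n)$ such that
\begin{equation}\label{eq:off}
2\Big(|\mu_n|\big(|Jz-f(n)Je_n|\big)\Big)^2\le m_n(x^2)+a_n(f^2)\qquad\text{for }z=(f,x)\in Z_T.
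\end{equation}
Let $\Delta$ and $z_i=(f_i,x_i)$ witness that $T$ escapes this control.

Let $\phi(s,t)=(s\wedge t)^+-(s\vee t)^-$ be the middle one of the numbers $s,t,0$. It satisfies
\[ \phi(sw,tw)=\phi(s,t)w,\qquad |\phi(u_1,u_2)-\phi(v_1,v_2)|\le|u_1-v_1|+|u_2-v_2| \]
for all real values of the variables. Hence these relations also hold for $s,t\in\R$ and $w,u_i,v_i\in E$ (see \cite[1.d]{lt}). Set $(h,y)=P\phi(Jz_1,Jz_2)\in Z_T$. Then
\[ h(n)-\phi(f_1(n),f_2(n))=\mu_n\big(\phi(Jz_1,Jz_2)-\phi(f_1(n)Je_n,f_2(n)Je_n)\big). \]
By \eqref{eq:off} and the Cauchy--Schwarz inequality, every $n\in A$ satisfies
\begin{align*}
|h(n)-\phi(f_1(n),f_2(n))|&\le\sum_{i=1}^2|\mu_n|\big(|Jz_i-f_i(n)Je_n|\big)\\
&\le\big(m_n(x_1^2+x_2^2)+a_n(f_1^2+f_2^2)\big)^{1/2}\le\tfrac14.
\end{align*}
Since $T-\Delta$ vanishes on $A$, the sequence $h$ tends to $\nu^j(y)$ along $A^j$. For the same reason $(f_1,f_2)$ tends to $(1,1)$, $(1,0)$ and $(0,1)$ along $A^0$, $A^1$ and $A^2$, and $\phi$ takes the values $1,0,0$ at those points. Thus
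\[ |\nu^0(y)-1|\le\tfrac14,\qquad |\nu^1(y)|\le\tfrac14,\qquad |\nu^2(y)|\le\tfrac14, \]
which contradicts $\nu^0=\nu^1+\nu^2$.
\end{proof}

\section{Another one bites the dust}
We shall escape the controls one at a time. There may be more than $\con$ of them, so we identify those that agree on a suitable subspace of $C(K)$. We also need a stock of measures from which to build triangles that fit together into one operator.

\begin{defin} A bounded set $N\subset M(K)$ with $|N|\le\con$ is \emph{admissible} if either
\begin{enumerate}
\item[(a)] $N$ is null, or
\item[(b)] \CH\ holds and the set $\{(\nu(x))_{\nu\in N}:x\in C(K)\}$ has size at most $\con$.
\end{enumerate}
\end{defin}

Under \CH, (a) implies (b). With this in mind, two permanence properties follow directly from the definition:
\begin{itemize}
\item If $N$ is admissible, $N'\subset N$, $v\in C(K)$ and the scalars $t_\nu$ are bounded, then $\{t_\nu v\nu:\nu\in N'\}$ is admissible.
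\item If $N_1,N_2,\dots$ are admissible and $\sup_{\nu\in N_i}\|\nu\|\to0$, then $\bigcup_iN_i$ is admissible.
\end{itemize}

\begin{defin}\label{def:res} A \emph{reservoir} for $K$ is a pair $(G,N)$, where $G\subset C(K)$ is a closed subspace with $|G^*|\le\con$ and $N\subset M_1(K)$ is admissible, with the following property. For every $m\in M^+(K)$ and every $Y\subset C(K)$ with $|Y|<\con$ there are $\theta\in N$, $x\in C(K)$ and $g\in G$ such that
\[ \theta|_Y=0,\qquad \theta(x)=1,\qquad x^2\le g,\qquad m(g)<1. \]
\end{defin}

\begin{lem}\label{step} Let $(G,N)$ be a reservoir, $(m_n,a_n)$ a control, $S:C(K)\to\ell_\infty/c_0$ an operator, $R\subset\N$ an infinite set, and $Y\subset C(K)$ a set of size less than $\con$. There are a triangle $\Delta$, measures $\theta^1,\theta^2\in N$ vanishing on $Y$, elements $(f_1,x_1),(f_2,x_2)\in Z_{S+\Delta}$ and $g\in G$ such that:
\begin{enumerate}
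\item $A\subset R$ and $R\setminus A$ is infinite.
\item $\nu^1=\theta^1-t\theta^2$ for some $|t|\le1$, and $\nu^2=\theta^2$.
\item $\theta^i(x_i)=1$ and $\nu^j(x_i)=\delta_{ij}$ for $i,j\in\{1,2\}$.
\item $x_1^2+x_2^2\le g$, and $m_n(g)+a_n(f_1^2+f_2^2)\le1/16$ for all $n\in A$.
\end{enumerate}
\end{lem}
\begin{proof} Let $\eta=1/128$. Since $a_n(n)=0$, Rosenthal's lemma gives an infinite $R'\subset R$ with $a_n(1_{R'})<\eta$ for $n\in R'$. Fix a free ultrafilter $p$ containing $R'$, and take the weak* limits $m=\lim_pm_n\in M^+(K)$ and $b=\lim_pa_n\in M^+(\beta\N)$. Viewing $S$ as an operator into $L_2(b|_{\N^*})$, we find $m'\in M^+(K)$ such that
\[ \int_{\N^*}(Sx)^2\,db\le m'(x^2)\qquad\text{for all }x\in C(K). \]

Put $\lambda=(m+m')/\eta$. Apply Definition \ref{def:res} to $\lambda$ and $Y$ to get $\theta^1,x_1,g_1$. Then apply it to $\lambda+|\theta^1|$ and $Y\cup\{x_1\}$ to get $\theta^2,x_2,g_2$. The number $t=\theta^1(x_2)$ satisfies $t^2\le|\theta^1|(x_2^2)<1$. If we define $\nu^1,\nu^2$ by (2), then (3) holds. The function $g=g_1+g_2$ dominates $x_1^2+x_2^2$, and $(m+m')(g)<2\eta$.

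Choose $h_i\in\ell_\infty$ with $[h_i]=Sx_i$. We have
\[ m(g)+b(h_1^2+h_2^2)\le (m+m')(g)+\sum_{k\in\N}b(\{k\})\big(h_1(k)^2+h_2(k)^2\big). \]
After replacing finitely many values of $h_1$ and $h_2$ by $0$, the right-hand side is less than $2\eta$. Consequently the set
\[ \{n\in R':\ m_n(g)+a_n(h_1^2+h_2^2)<2\eta\} \]
belongs to $p$. Split it into four infinite sets and call three of them $A^0,A^1,A^2$. This defines $\Delta$, and (1) holds. Put $f_i=h_i+1_{A^0\cup A^i}$, so that $[f_i]=(S+\Delta)x_i$. Since $f_i^2\le2h_i^2+2\cdot1_{R'}$, every $n\in A$ satisfies
\[ m_n(g)+a_n(f_1^2+f_2^2)\le4\eta+4\eta=1/16. \qedhere\]
\end{proof}

\begin{thm}\label{construction} Every compactum $K$ that has a reservoir is wild. If, moreover, $C(K)$ embeds isomorphically in $\ell_\infty/c_0$, then the twisted sum witnessing this can be chosen isomorphic to a subspace of $\ell_\infty$.
\end{thm}
\begin{proof} Let $(G,N)$ be a reservoir. Call two controls equivalent if they have the same $a_n$ and the same $m_n|_G$ for all $n$. There are at most $|G^*\times\ell_1|^{\aleph_0}=\con$ classes. Fix a list $(m_n^\alpha,a_n^\alpha)_n$, $\alpha<\con$, of controls that meets every class. Fix also an operator $U:C(K)\to\ell_\infty/c_0$ vanishing on the even numbers: an isomorphic embedding if there is one, and $0$ otherwise.

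At stage $\alpha<\con$ we apply Lemma \ref{step} to the $\alpha$-th control, an operator $S_\alpha$, an infinite set $R_\alpha$ of even numbers and a set $Y_\alpha$, all specified below. The resulting objects carry the subscript $\alpha$. We shall obtain an operator $T$ such that $T-U$ vanishes on the odd numbers and, for every $\alpha$,
\begin{equation}\label{eq:goal}
T-\Delta_\alpha\text{ vanishes on }A_\alpha,\qquad Tx_{\alpha,i}=(S_\alpha+\Delta_\alpha)x_{\alpha,i}\quad(i=1,2).
\end{equation}

This is enough. Indeed, \eqref{eq:goal} gives $(f_{\alpha,i},x_{\alpha,i})\in Z_T$. If a control $(m_n,a_n)$ is equivalent to the $\alpha$-th one, then
\[ m_n(x_{\alpha,1}^2+x_{\alpha,2}^2)\le m_n(g_\alpha)=m_n^\alpha(g_\alpha), \]
so $T$ escapes it by Lemma \ref{step}(4). Thus Proposition \ref{obstruction} applies. Also $\|Tx\|\ge\|Ux\|$ for all $x$, so $(f,x)\mapsto f$ embeds $Z_T$ in $\ell_\infty$ when $U$ is an embedding.

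\medskip
\emph{Case (a): $N$ is null.} Let $(R_\alpha)_{\alpha<\con}$ be an almost disjoint family of infinite sets of even numbers, and put
\[ Y_\alpha=\{x_{\beta,1},x_{\beta,2}:\beta<\alpha\},\qquad S_\alpha x=Ux+\sum_{\beta<\alpha}\Delta_\beta x. \]
The measures $\theta_\beta^i$ are pairwise distinct members of $N$, because $\theta_\beta^i(x_{\beta,i})=1$ and all those chosen later vanish at $x_{\beta,i}$. By Lemma \ref{step}(2), the family of all $\nu_\beta^j$ is null and bounded by $3$. The sets $A_\beta^j$ are almost disjoint, so $S_\alpha$ is a well-defined operator for every $\alpha\le\con$. Take $T=S_\con$. The first half of \eqref{eq:goal} follows from almost disjointness. The second holds because $\Delta_\beta$ is zero on $Y_\beta$ for every $\beta$.

\medskip
\emph{Case (b).} Now $\con=\aleph_1$, and there are functions $w_\alpha\in C(K)$, $\alpha<\omega_1$, such that every $x\in C(K)$ agrees with some $w_\alpha$ as a function on $N$. Put
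\[ Y_\alpha=\{w_\beta,x_{\beta,1},x_{\beta,2}:\beta<\alpha\}. \]
We define $S_\alpha x=Ux+[(y_n^\alpha(x))_n]$. Here each $y^\alpha_n$ is either $0$ or one of the measures $\nu_\beta^j$ with $\beta<\alpha$, and $y_n^\alpha=0$ for odd $n$. With ``almost all'' meaning all but finitely many, we require for every $\beta<\alpha$ that:
\begin{enumerate}
\item[(i)] $y_n^\alpha(x)-y_n^\beta(x)\to0$ for each $x\in Y_\beta$.
\item[(ii)] $y_n^\alpha=\nu_\beta^j$ for almost all $n\in A_\beta^j$, for $j=0,1,2$.
\item[(iii)] $y_n^\alpha=0$ for almost all $n\in R_\alpha$.
\item[(iv)] Almost all elements of $R_\alpha$ lie in $R_\beta\setminus A_\beta$.
\end{enumerate}

Start with $y^0=0$ and with $R_0$ the set of even numbers. At a successor step, put $R_{\alpha+1}=R_\alpha\setminus A_\alpha$, $y_n^{\alpha+1}=\nu_\alpha^j$ for $n\in A_\alpha^j$, and $y_n^{\alpha+1}=y_n^\alpha$ for $n\notin A_\alpha$. By (iii), $S_{\alpha+1}=S_\alpha+\Delta_\alpha$. Condition (i) persists because the $\nu^j_\alpha$ vanish on $Y_\alpha$. Condition (ii) persists because, by (iv), $A_\alpha\cap A_\beta$ is finite for $\beta<\alpha$. Conditions (iii) and (iv) are clear.

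At a countable limit $\alpha$, let $R_\alpha\subset R_0$ be an infinite set almost contained in each earlier $R_\beta$; this gives (iv). Conditions (i)--(iii) amount to countably many requirements of the form ``$y_n^\alpha\in C_n$ for almost all $n$'', with $C_n\subset M(K)$. Each of them is met by $y^\gamma$ for all sufficiently large $\gamma<\alpha$. Enumerate them, and choose $\gamma_k<\alpha$ and $n_1<n_2<\cdots$ so that $y^{\gamma_k}$ meets the first $k$ requirements at every $n\ge n_k$. Put $y_n^\alpha=y_n^{\gamma_k}$ for $n_k\le n<n_{k+1}$, and $y_n^\alpha=0$ for $n<n_1$. This completes the recursion.

If $x$ agrees with $w_\beta$ on $N$, then $y_n^\alpha(x)=y_n^\alpha(w_\beta)$ for all $\alpha$ and $n$. By (i), $S_\alpha x$ is then constant for $\alpha>\beta$. Let $Tx$ be this eventual value. The map $T$ is linear and $\|T\|\le\|U\|+3$. The first half of \eqref{eq:goal} follows from (ii). The second follows from (i), since $x_{\alpha,i}\in Y_{\alpha+1}$.
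\end{proof}

\section{Here, there and everywhere}
It remains to find reservoirs. Call a set $N\subset M(K)$ \emph{rich} if for every $Y\subset C(K)$ with $|Y|<\con$ some nonzero member of $N$ vanishes on $Y$. If a countable union is rich, then so is one of its terms.

Call a closed set $F\subset K$ \emph{large} if $M(F)$ contains a rich admissible set. By Tietze's theorem this depends only on $F$. Note that $F$ is large whenever $M(F)$ contains a null family of $\con$ nonzero measures, since each function is annihilated by all but countably many of them. Let $D(K)$ be the set of points of $K$ all of whose closed neighbourhoods are large.

\begin{thm}\label{general} A compactum $K$ has a reservoir, and so is wild, in each of these cases:
\begin{enumerate}
\item $D(K)$ is infinite.
\item $K$ is large, and $|M(F)|\le\con$ for every closed $F\subset K$ that is not large.
\end{enumerate}
\end{thm}
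\begin{proof} (1) There are pairwise disjoint open sets $O_1,O_2,\dots$, each meeting $D(K)$. Choose large closed sets $F_i\subset O_i$ and continuous $u_i:K\to[0,1]$ equal to $1$ on $F_i$ and to $0$ off $O_i$. In a rich set, the members of norm at least $1/k$ form a rich set for some $k$. After rescaling, we therefore get rich admissible sets $N_i\subset M(F_i)$ all of whose members have norm $i^{-1/2}$. The set $N=\bigcup_iN_i$ is admissible. The closed span $G$ of the $u_i$ is separable, so $|G^*|\le\con$.

Let $m$ and $Y$ be as in Definition \ref{def:res}. Since $\sum_im(u_i)<\infty$, there is $i$ with $4i\,m(u_i)<1$. Take $\theta\in N_i$ vanishing on $Y$, and $x_0\in C(K)$ with $\theta(x_0)=1$ and $\|x_0\|\le2\sqrt i$. Then $x=u_ix_0$ and $g=4iu_i$ are as required.

(2) By (1) we may assume that $D=D(K)$ is finite. Let $\mathcal V$ be the set of nonnegative $v\in C(K)$ whose support is not large. The open sets $\{v>0\}$, $v\in\mathcal V$, cover $K\setminus D$. Take a rich admissible $N\subset M_1(K)$ and remove from it the measures concentrated on $D$. It stays rich, because finitely many functions separate the measures on $D$. By regularity, for each $\nu\in N$ there is $v_\nu\in\mathcal V$ with $v_\nu\nu\ne0$. Put
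\[ W=\bigcup_{\nu\in N}\{v_\nu>0\},\qquad G=\{g\in C(K): g|_{K\setminus W}=0\}=C_0(W). \]
A Radon measure on $W$ is concentrated on countably many of the sets $\{v_\nu>0\}$. It is thus the sum of a series of members of $\bigcup_\nu M(\supp v_\nu)$, a set of size at most $\con$. Hence $|G^*|\le\con$.

Let $m$ and $Y$ be given. Choose $v_1,v_2,\ldots\in\mathcal V$ so that $m|_W$ is concentrated on $V=\bigcup_k\{v_k>0\}$. The set $v_kN$ is admissible and lies in $M(\supp v_k)$, so it is not rich. Let $Y_k$, of size less than $\con$, witness this. Take $\theta\in N$ vanishing on $Y\cup\bigcup_kv_kY_k$. Then $v_k\theta$ vanishes on $Y_k$, so $v_k\theta=0$ for every $k$. Hence $|\theta|(V)=0$, whereas $\theta|_W\ne0$.

If we had $|\theta(x)|\le m(x^2)^{1/2}$ for all $x\in G$, then $\theta|_W$ would have a density in $L_2(m|_W)$ and would be concentrated on $V$. This is impossible. So there is $x\in G$ with $\theta(x)=1$ and $m(x^2)<1$, and we take $g=x^2$.
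\end{proof}

\subsection{Under \CH, all nonmetrizable compacta are wild}
\begin{proof}[Proof of Theorem \ref{A}] If $K$ is metrizable, Sobczyk's theorem shows that every twisted sum of $c_0$ and $C(K)$ is isomorphic to the lattice $c_0\oplus C(K)$.

For the converse, we check that every nonmetrizable compactum $F$ is large. By Juh\'asz's theorem, $F$ has a closed subset $L$ of weight $\aleph_1$. The space $C(L)$ is nonseparable and has size $\con$. For each of its $\con$ countable subsets, choose a norm-one measure on $L$ annihilating it. Under \CH\ the chosen measures form a rich admissible set.

Thus a nonmetrizable $K$ is large. Its closed subsets that are not large are metrizable, and so carry at most $\con$ measures. Theorem \ref{general}(2) applies.
\end{proof}

\subsection{Rosenthal compacta and scattered compacta}
\begin{proof}[Proof of Theorem \ref{B}(1)] If $\{\mu_\gamma:\gamma<\con\}\cup\{\mu_\infty\}$ is a copy of $\bA(\con)$ in $M_1(K)$, then $(\mu_\gamma-\mu_\infty)_{\gamma<\con}$ is a null family of nonzero measures. So $K$ is large and Theorem \ref{general}(2) applies.

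The hypotheses are verified for a nonmetrizable separable Rosenthal compactum as in \cite{cs}. The ball $M_1(K)$ is separable and Rosenthal \cite{godefroy}, so it has size $\con$. Its point $0$ is not $G_\delta$, because $C(K)$ is nonseparable. By \cite[Theorem 9]{todorcevic}, a separable Rosenthal compactum with a non-$G_\delta$ point contains $\bA(\con)$.
\end{proof}

The corresponding argument for scattered compacta in \cite{cs} uses that $\con$ is regular. We avoid this assumption by constructing the null family directly.

\begin{proof}[Proof of Theorem \ref{B}(2)] Weight and cardinality agree for infinite scattered compacta. If $F\subset K$ is closed and $|F|<\con$, then $M(F)=\ell_1(F)$ has size at most $\con$. By Theorem \ref{general}(2), it suffices to show that every closed $F$ with $|F|\ge\con$ is large.

Let $L$ be the last of the derived sets $F,F',F'',\dots$ that has size at least $\con$, and let $\Gamma=L\setminus L'$. Since $|L'|<\con$, there is a $\mathbb Q$-linear subspace $Y\subset C(L)$ of size less than $\con$ whose restrictions are dense in $C(L')$. For each $y\in Y$, only countably many $t\in\Gamma$ satisfy $|y(t)|>\|y|_{L'}\|$. So there is $\Gamma_1\subset\Gamma$ of size $\con$ such that $|y(t)|\le\|y|_{L'}\|$ for all $t\in\Gamma_1$ and $y\in Y$.

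For $t\in\Gamma_1$, the map $y|_{L'}\mapsto y(t)$ therefore extends to some $\theta_t\in M_1(L')$. Define $\nu_t(x)=x(t)-\theta_t(x)$. Then $\nu_t$ vanishes on $Y$, and $\nu_t(x)=x(t)$ for $x\in c_0(\Gamma)\subset C(L)$. As $Y+c_0(\Gamma)$ is dense in $C(L)$, the nonzero measures $\nu_t$, $t\in\Gamma_1$, form a null family.
\end{proof}

\subsection{The compactum $\beta\N$ is wild}
That $\Ext(\ell_\infty,c_0)\neq0$ was shown in \cite{cc}. We now obtain a twisted sum of $c_0$ and $\ell_\infty$ which, in particular, is not a $\cC$-space.

\begin{proof}[Proof of Theorem \ref{B}(3)] Suppose that $F\subset K$ is closed and that $L_2(m|_F)$ contains an orthonormal family $(h_\gamma)_{\gamma<\con}$. By Bessel's inequality the measures $h_\gamma\, m|_F$ form a null family, so $F$ is large.

By regularity, $m$ is concentrated on the union of $D(K)$ and countably many closed sets $F_k$ that are not large. Each $L_2(m|_{F_k})$ has density less than $\con$. If $D(K)$ were finite, the same would be true of $L_2(m)$. Hence Theorem \ref{general}(1) applies.

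Finally, $\beta\N$ maps continuously onto the separable space $[0,1]^\con$. The product measure on $[0,1]^\con$ is the image of some $m\in M^+(\beta\N)$, and then $L_2(m)$ has density at least $\con$. The space $\beta\N\setminus\N$ contains a copy of $\beta\N$.
\end{proof}

\subsection{Corson and Valdivia compacta}
When the weight is below $\con$ there is no room to diagonalize. We use instead that countably many functionals must miss a whole block of a suitable uncountable system, an idea going back to \cite{jl,beny}. On that block we place the Gordon--Lewis spaces.

\begin{prop}\label{small} Suppose that $C(K)$ has an uncountable biorthogonal system $(x_\gamma,\nu_\gamma)$ such that $(\nu_\gamma)$ is null and, for each $m\in M^+(K)$, $m(x_\gamma^2)=0$ for all but countably many $\gamma$. Then $K$ is wild.
\end{prop}
\begin{proof} Let $H_k\subset\ell_\infty^{d_k}$ be the Gordon--Lewis spaces. Fix a basis $(u_{k,i})_i$ of $H_k$ with $\sum_i\|u_{k,i}\|\le1$. Index a part of the system as $(x_{\alpha,k,i},\nu_{\alpha,k,i})$, with $\alpha<\omega_1$, $k\in\N$ and $i\le\dim H_k$. Take an almost disjoint family of infinite sets $A_{\alpha,k,j}$, with $j\le d_k$, in which sets with the same $\alpha$ and $k$ are disjoint. Define
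\[ V_{\alpha,k}x=\sum_i\nu_{\alpha,k,i}(x)u_{k,i}\in H_k,\qquad Tx=\sum_{\alpha,k,j}(V_{\alpha,k}x)(j)\,[1_{A_{\alpha,k,j}}]. \]
Since $(\nu_\gamma)$ is null, $T:C(K)\to\ell_\infty/c_0$ is a well-defined operator.

Suppose that $J:Z_T\to E$ and $P:E\to Z_T$ satisfy $PJ=\mathrm{id}$ for a Banach lattice $E$. Put $\mu_n=P^*\delta_n$ and consider the lattice seminorm $\rho(e)=\sup_n|\mu_n|(|e|)$ on $E$. Lemma \ref{domination} gives measures $m_n\in M^+(K)$ and a constant $C$ such that
\[ \rho(J(f,x))^2\le\sup_nm_n(x^2)+C^2\|f\|^2\qquad\text{for all }(f,x)\in Z_T. \]
Fix $\alpha$ such that $m_n(x_{\alpha,k,i}^2)=0$ for all $n,k,i$. For $u=\sum_it_iu_{k,i}\in H_k$, put
\[ \sigma_ku=\Big(\sum_ju(j)1_{A_{\alpha,k,j}},\ \sum_it_ix_{\alpha,k,i}\Big)\in Z_T. \]
Then $\rho(J\sigma_ku)\le C\|u\|$.

For $e\in E$ with $Pe=(h,y)$, put $Q_ke=V_{\alpha,k}y$. The $j$-th coordinate of $Q_ke$ is the limit of $h(n)=\mu_n(e)$ along $A_{\alpha,k,j}$, so $\|Q_ke\|\le\rho(e)$. Moreover, $Q_kJ\sigma_k$ is the identity of $H_k$. This identity therefore factors, with constant at most $C$, through the Banach lattice obtained by completing $(E/\ker\rho,\rho)$. That is impossible for $k>C$.
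\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(4)] The space $C(K)$ is weakly Lindel\"of determined \cite{amn}. Hence it has a Marku\v sevi\v c basis $(x_\gamma,\nu_\gamma)$ such that every functional vanishes on all but countably many $x_\gamma$ \cite[Chapter 5]{hmvz}. The basis is uncountable because $K$ is not metrizable. Normalize it so that $\|\nu_\gamma\|=1$. Then $(\nu_\gamma)$ is null, since the $x_\gamma$ are linearly dense. The support of any measure has a countable dense subset, and all but countably many $x_\gamma$ vanish there. Proposition \ref{small} applies.
\end{proof}

\begin{cor}\label{czero} If a Banach space $X$ contains a complemented copy of $c_0(\aleph_1)$, then some twisted sum of $c_0$ and $X$ is not isomorphic to a complemented subspace of a Banach lattice. This holds, in particular, for $X=c_0(I)$ with $I$ uncountable.
\end{cor}
\begin{proof} Theorem \ref{B}(4) for $K=\bA(\aleph_1)$ gives such a twisted sum $Z$ of $c_0$ and $c_0(\aleph_1)$. If $X\simeq c_0(\aleph_1)\oplus X_0$, take $Z\oplus X_0$.
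\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(5)] We use two facts about a Valdivia compactum $L$. Every copy of $c_0(\aleph_1)$ in $C(L)$ is complemented \cite{acgjm}, and $C(L)$ has a Marku\v sevi\v c basis (see \cite{kalenda}). If $K$ is not ccc, then $C(K)$ contains $c_0(\aleph_1)$ and Corollary \ref{czero} applies.

Assume now that $K$ is ccc and has weight at least $\con$. By Theorem \ref{general}(1), it suffices to rule out that $D(K)$ is finite. The normalized functionals of a Marku\v sevi\v c basis form a null family, so Valdivia compacta of weight at least $\con$ are large. Closures of open subsets of $K$ are Valdivia. Hence each point outside $D(K)$ has an open neighbourhood of weight less than $\con$.

A maximal disjoint family of nonempty open sets of weight less than $\con$ is countable, and the closure of its union contains $K\setminus D(K)$. If $D(K)$ is finite, this closure misses only finitely many points, all isolated. Represent $K\subset\R^\Gamma$ as in the definition of a Valdivia compactum. It follows that $K$ has a dense set of fewer than $\con$ countably supported points. Then fewer than $\con$ coordinates are nonzero on $K$, so $K$ has weight less than $\con$, a contradiction.
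\end{proof}

\section{Blowin' in the wind}
Twisted sums of $c_0$ and $C(K)$ are isomorphic to Lindenstrauss spaces \cite[Theorem 5.1]{cs}. When $C(K)$ embeds in $\ell_\infty/c_0$, the second part of Theorem \ref{construction} allows us to place the examples of Theorems \ref{A} and \ref{B}(1)--(3) inside $\ell_\infty$. This covers $\ell_\infty$ and $c_0(\con)$.

Such an embedding does not follow merely from the $\delta_n$ separating points. Here is an example in the spirit of \cite{jl,beny}. Take an almost disjoint family $\{A_{\alpha,k}:\alpha<\omega_1,k\in\N\}$ and define $T$ on the basis of $c_0(\omega_1\times\N)$ by $Te_{\alpha,k}=k^{-1}[1_{A_{\alpha,k}}]$.
\begin{itemize}
\item Since $T$ is injective, the $\delta_n$ separate the points of $Z_T$. So $Z_T$ contains no copy of $c_0(\aleph_1)$.
\item Given countably many functionals of norm at most $1$, there is $\alpha$ such that their components $x^*$ in \eqref{eq:dual} vanish on every $e_{\alpha,k}$. All of them then have modulus at most $1/k$ at the unit vector $(k^{-1}1_{A_{\alpha,k}},e_{\alpha,k})$. So $Z_T$ does not embed in $\ell_\infty$.
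\end{itemize}
This shows that the dichotomy in \cite[Theorem 5.7]{cs}, which we have not used, fails as stated for $\kappa=\aleph_0$.

Two questions are not decided here. The first is whether, in {\sf ZFC}, every $K$ with $\Ext(C(K),c_0)\ne0$ is wild. The second is whether, in {\sf ZFC}, every $K$ of weight at least $\con$ is wild. Under \CH\ both answers are positive by Theorem \ref{A}. A positive answer to the second in {\sf ZFC} would also settle \cite[Problem 1.2]{amp}, which asks whether all twisted sums of $c_0$ and $C(K)$ can consistently be trivial for some $K$ of that weight.

\end{document}
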